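# An energy proof of the Hopf bifurcation theorem for the Lorenz-96 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Kekem and Sterk located the Hopf and Hopf–Hopf bifurcations of the constant state of the Lorenz-96 model in every dimension, computed the first Lyapunov coefficient, and determined its sign. We give a short proof of their theorem. Because the nonlinearity conserves energy, the Lyapunov coefficient is proportional to the mean energy production of the second-order correction to the critical wave. This removes the usual projection formula and all third-order mode interactions from the proof. It also shows at sight that the first Hopf bifurcation is supercritical.

## 1. The theorem and its known proofs

Let $n\ge4$. The Lorenz-96 model is

$$\dot x_j=x_{j-1}(x_{j+1}-x_{j-2})-x_j+F,\qquad j\in\mathbb Z/n\mathbb Z .$$

It has the equilibrium $x_F=(F,\dots,F)$. Put

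$$\theta_k=\frac{2\pi k}{n},\qquad c_k=\cos\theta_k,\qquad f_k=\cos\theta_k-\cos2\theta_k=(1-c_k)(1+2c_k).$$

Call an integer $l$ *admissible* if $0<l<n/2$ and $l\ne n/3$. For such $l$ we have $f_l\ne0$. The *$l$-th pair* consists of the eigenvalues of the Jacobian at $x_F$ with eigenvectors $(e^{\pm ij\theta_l})_j$.

**Theorem** (van Kekem and Sterk [1]). *Let $l$ be admissible and let $\theta=\theta_l$.*

**(a)** *The $l$-th pair crosses the imaginary axis transversally at $F=1/f_l$. It crosses at the points $\pm i\omega$, where $\omega=\cot(\theta/2)$.*

**(b)** *At this value of $F$ there are further eigenvalues on the imaginary axis if and only if $c_k+c_l=\frac12$ for some admissible $k\ne l$. In that case exactly two pairs cross, which is a Hopf–Hopf bifurcation.*

**(c)** *Otherwise $x_F$ undergoes a nondegenerate Hopf bifurcation, with first Lyapunov coefficient*

$$\ell_1=\frac4n\,\tan\frac\theta2\,\sin^2\frac{3\theta}2\;\frac{L(\theta)}{9+4\cos\theta-4\cos2\theta},$$

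*where*

$$L(t)=5\cos t+8\cos2t-2\cos3t-8 .$$

*The function $L$ has exactly one zero $\theta_*$ in $(0,\pi)$. The bifurcation is subcritical ($\ell_1>0$) if $\theta<\theta_*$, and supercritical ($\ell_1<0$) if $\theta>\theta_*$.*

**(d)** *The first bifurcation for $F>0$ belongs to the indices $l\in(0,n/3)$ that maximise $f_l$. These satisfy $n/6\le l\le n/4$, except that $l=1$ when $n=7$. If this bifurcation is a Hopf bifurcation, it is supercritical.*

Numerically, $\theta_*/2\pi\approx0.08825746$. As in [1], "Hopf–Hopf" means that two distinct pairs cross simultaneously. Part (c) is the central result.

### Previous proofs

The proof in [1] starts from Kuznetsov's projection formula [3, §5.4]. For a system $\dot y=Ay+\frac12B(y,y)$ with critical eigenvector $q$ and adjoint eigenvector $p$, it reads

$$2\omega\ell_1=\operatorname{Re}\,\bar p^{\,T}\Big[-2B\big(q,A^{-1}B(q,\bar q)\big)+B\big(\bar q,(2i\omega-A)^{-1}B(q,q)\big)\Big].\tag{K}$$

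Both terms are expanded in Fourier sums, which takes several pages. The sign is then found from the critical points of $L$.

The simplest treatment I know is that of Kerin and Engler [2, §3.2]. They also quote (K). They observe that $B$ sends two Fourier modes to a multiple of a third, so that (K) reduces to four mode interactions. This gives a closed formula for every shift-equivariant quadratic system (their Lemma 1). They specialise it to Lorenz-96 to show that the first Hopf bifurcation is supercritical (their Theorem 2).

### What is new

Neither of these derivations of $\ell_1$ uses the energy balance. We use it to prove the identity

$$2\omega\ell_1=\text{mean value of }h\cdot Ah,$$

where $h$ is the second-order term of the centre manifold. This simplifies the proof in three ways.

1. **Less is quoted.** Formula (K), which is itself the outcome of a third-order normal form calculation, is not needed. We work from the definition of $\ell_1$.
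2. **Less is computed.** The two outer interactions in (K) disappear. The nonlinearity is evaluated once, on a cosine.
3. **The signs are visible.** The coefficient appears as a sum of two squares weighted by linear growth rates, equation (6) below. At the first bifurcation no growth rate is positive, so supercriticality follows without evaluating the formula.

The remaining algebra is one cancellation and the intermediate value theorem for a cubic. We also exclude the degenerate case $\theta=\theta_*$, which [1] does not discuss.

The underlying ideas are classical. Reading the stability of a weak focus from the derivative of an energy-like function goes back to Poincaré and Lyapunov. Stuart [4] used an energy balance to estimate the amplitude of a saturated instability. It is also well known in hydrodynamics that a normal linear part and a conservative nonlinearity exclude subcritical transition; see [5]. The contribution here is to use these ideas to obtain the exact coefficient at every Hopf point of the model.

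## 2. The Lyapunov coefficient as an energy balance

We use only the following standard facts from bifurcation theory [3, §§3.5, 5.1, 5.2].

Let $\dot y=Ay+O(|y|^2)$ be a smooth system in $\mathbb R^n$. Suppose that $A$ has simple eigenvalues $\pm i\omega$, with $\omega>0$, and no others on the imaginary axis. Choose $q$ with $Aq=i\omega q$ and $|q|=1$. Then there is a local centre manifold with a $C^4$ parametrisation by $w\in\mathbb C$ such that

$$y=wq+\bar w\bar q+O(|w|^2),\qquad \dot w=i\omega w+\gamma w|w|^2+O(|w|^4).\tag{1}$$

The first Lyapunov coefficient is defined by $\ell_1=\operatorname{Re}\gamma/\omega$. This is the normalisation used in [1] and [2]. If the pair crosses the axis transversally as a parameter varies and $\ell_1\ne0$, then a nondegenerate Hopf bifurcation occurs. It is supercritical if $\ell_1<0$ and subcritical if $\ell_1>0$.

Write $\langle\,\cdot\,\rangle$ for the mean over $\psi\in[0,2\pi]$.

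**Lemma.** *In this setting, suppose that the system is $\dot y=Ay+Q(y)$, where $A$ is normal, $Q$ is homogeneous quadratic, and $y\cdot Q(y)=0$ for all $y$. Put $u(\psi)=e^{i\psi}q+e^{-i\psi}\bar q$. Let $h(\psi)$ be the trigonometric polynomial with frequencies $0,\pm2$ that solves*

$$\omega h'-Ah=Q(u).\tag{2}$$

*Then $2\omega\ell_1=\langle h\cdot Ah\rangle$.*

*Proof.* There is exactly one such $h$, because $0$ and $\pm2i\omega$ are not eigenvalues of $A$. With $w=re^{i\psi}$, (1) becomes

$$y=ru+r^2g+O(r^3),\qquad \dot r=\omega\ell_1r^3+O(r^4),\qquad \dot\psi=\omega+O(r^2),$$

where $g(\psi)$ has frequencies $0,\pm2$. The Taylor remainder in $y$ keeps its order under $\partial_\psi$ and loses one order under $\partial_r$. The terms of order $r^2$ in the differential equation give $\omega g'=Ag+Q(u)$, so $g=h$.

Let $S=\frac12(A+A^T)$ and $E=\frac12|y|^2$. Since $A$ is normal, $A^Tq=-i\omega q$ and $q\perp\bar q$. Hence $Su=0$, $|u|^2=2$ and $E=r^2+O(r^3)$. We compute $\dot E$ first from the differential equation and then by the chain rule:

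$$\dot E=y\cdot Sy=r^4\,h\cdot Ah+O(r^5),$$

$$\dot E=\dot\psi\,\partial_\psi E+\dot r\,\partial_rE=\omega\,\partial_\psi E+2\omega\ell_1r^4+O(r^5).$$

Take the mean over $\psi$ at fixed $r$. The term $\partial_\psi E$ drops out, and the coefficients of $r^4$ give the claim. ∎

## 3. Proof of the theorem

In the variable $y=x-x_F$ the model is $\dot y=Ay+Q(y)$, where

$$(Ay)_j=F(y_{j+1}-y_{j-2})-y_j,\qquad Q(y)_j=y_{j-1}(y_{j+1}-y_{j-2}).$$

The sum $y\cdot Q(y)$ telescopes to $0$. The orthogonal vectors $(e^{ij\theta_k})_j$, for $k\in\mathbb Z/n\mathbb Z$, are eigenvectors of $A$. So $A$ is normal, with eigenvalues

$$\lambda_k=F(e^{i\theta_k}-e^{-2i\theta_k})-1,\qquad \operatorname{Re}\lambda_k=Ff_k-1,\qquad \lambda_{-k}=\bar\lambda_k .$$

Abbreviate $z=e^{i\theta}$, $c=c_l$ and $f=f_l$.

### (a) The crossing

The real part $Ff-1$ vanishes at $F=1/f$, with slope $f\ne0$. Since $(1-z)(z-z^{-2})=2f$, at this value of $F$ we have

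$$F(z-z^{-2})=\frac2{1-z},\qquad\text{and so}\qquad \lambda_l=\frac{1+z}{1-z}=i\cot\frac\theta2 .\tag{3}$$

### (b) Other critical eigenvalues

It suffices to consider $0\le k\le n/2$, where $k\mapsto c_k$ is injective. At $F=1/f$, the eigenvalue $\lambda_k$ lies on the imaginary axis exactly when $f_k=f_l$. Now

$$f_k-f_l=(c_k-c_l)(1-2c_k-2c_l).\tag{4}$$

So for $k\ne l$ the condition is $c_k+c_l=\frac12$, which holds for at most one $k$. Since $c_l<1$ and $c_l\ne-\frac12$, such a $k$ has $c_k>-\frac12$ and $c_k\ne1$. It is therefore admissible, and (a) applies to it.

### (c) The coefficient

Suppose that there is no such $k$, and let $F=1/f$. The Lemma applies with $q_j=z^j/\sqrt n$. Writing $\varphi=\psi+j\theta$, we have $u_j=\frac2{\sqrt n}\cos\varphi$ and

$$\begin{aligned}
Q(u)_j&=\tfrac4n\cos(\varphi-\theta)\,\big[\cos(\varphi+\theta)-\cos(\varphi-2\theta)\big]\\
&=\tfrac2n\big[-f+\operatorname{Re}\big((1-z^{-3})e^{2i\varphi}\big)\big].
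\end{aligned}$$

The matrix $A$ multiplies constant vectors by $-1$ and the vector $(e^{2i\varphi})_j$ by $\lambda_{2l}$. The solution of (2) is therefore

$$h_j=\tfrac2n\big[-f+\operatorname{Re}(be^{2i\varphi})\big],\qquad b=\frac{1-z^{-3}}{D},\qquad D=2i\omega-\lambda_{2l}\ne0 .\tag{5}$$

For each $j$, the mean of $h_j(Ah)_j$ is $\frac4{n^2}\big(-f^2+\frac12|b|^2\operatorname{Re}\lambda_{2l}\big)$. The Lemma gives

$$\boxed{\,n\omega\ell_1=-2f^2+|b|^2\operatorname{Re}\lambda_{2l}\,}\tag{6}$$

It remains to express (6) in terms of $\theta$. By (3) and the factorisation $z^2-z^{-4}=(z-z^{-2})(z+z^{-2})$,

$$D=1+\frac{2(1+z)-2(z+z^{-2})}{1-z}=1-2z^{-1}-2z^{-2}.$$

Hence

$$-\operatorname{Re}\lambda_{2l}=\operatorname{Re}D=3-2c-4c^2,$$

$$|D|^2=9+4\cos\theta-4\cos2\theta=13+4c-8c^2 .$$

Put $s=\sin\frac{3\theta}2$. Then $|1-z^{-3}|^2=4s^2$. Also $f=2s\sin\frac\theta2$, so $2f^2=4s^2(1-c)$. Thus (6) becomes

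$$n\omega\ell_1=-4s^2\Big(1-c+\frac{3-2c-4c^2}{13+4c-8c^2}\Big)=-\frac{4s^2P(c)}{|D|^2},$$

where

$$P(c)=8c^3-16c^2-11c+16 .$$

The double- and triple-angle formulas give $L(t)=-P(\cos t)$. Since $1/\omega=\tan\frac\theta2$, this is the stated formula for $\ell_1$.

### (c) The sign

As $l$ is admissible, $s\ne0$, so $\ell_1$ has the sign of $-P(c)$. The cubic $P$ has positive leading coefficient, and

$$P(-1)=3,\qquad P(\tfrac12)=\tfrac{15}2,\qquad P(1)=-3 .$$

Its three roots therefore lie one each in $(-\infty,-1)$, $(\frac12,1)$ and $(1,\infty)$. Write the middle root as $\cos\theta_*$, with $0<\theta_*<\pi$. Then $\theta_*$ is the only zero of $L$ in $(0,\pi)$, and $\ell_1>0$ for $\theta<\theta_*$, while $\ell_1<0$ for $\theta>\theta_*$.

The case $\theta=\theta_*$ cannot occur. Since $z$ is a root of unity, all Galois conjugates of $c$ are cosines. As $P$ has only one root in $[-1,1]$, the equation $P(c)=0$ would force $c$ to be rational. The algebraic integer $2c=z+z^{-1}$ would then be an integer strictly between $1$ and $2$. So $\ell_1\ne0$, and together with (a) this shows that the Hopf bifurcation is nondegenerate.

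### (d) The first bifurcation

For $0\le k\le n/2$, we have $f_k>0$ exactly when $0<k<n/3$, and this range contains $k=1$. Since $\operatorname{Re}\lambda_k=Ff_k-1$, the first crossing for $F>0$ occurs at $F=1/\max_k f_k$. There every eigenvalue has real part at most $0$. In the Hopf case, (6) therefore gives $\ell_1<0$.

To locate the maximum, note that $f_k-1=c_k(1-2c_k)$ is nonnegative exactly when $n/6\le k\le n/4$, that is, when $4k\le n\le6k$. The intervals $[4,6]$, $[8,12]$, $[12,18],\dots$ cover every integer $n\ge4$ except $7$. So for $n\ne7$ every maximiser lies in $[n/6,n/4]$. For $n=7$ the candidates are $1$ and $2$. Here $c_1+c_2=-\frac12-c_3<\frac12$, so $f_1>f_2$ by (4). ∎

## 4. A by-product

This section is not needed for the theorem. It shows that supercriticality at the loss of stability holds for the whole class of advection terms that Kerin and Engler [2] call $\mathscr G$-maps. Let $\mathbf 1=(1,\dots,1)$.

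**Corollary.** *Let $Q:\mathbb R^n\to\mathbb R^n$ be any homogeneous quadratic map that commutes with the cyclic shift and satisfies $x\cdot Q(x)=0$. Consider*

$$\dot x=Q(x)-x+F\mathbf 1 .$$

*Suppose that, for some $F$, the Jacobian at the equilibrium $F\mathbf 1$ has simple eigenvalues $\pm i\omega$ with $\omega>0$, and that all its other eigenvalues have negative real part. Then*

$$\ell_1\le-\frac{2}{n\omega F^2}<0 .$$

*Proof.* The vector $Q(\mathbf 1)$ is shift-invariant and orthogonal to $\mathbf 1$, so it is zero. The derivative $M$ of $Q$ at $\mathbf 1$ is circulant, and $M\mathbf 1=2Q(\mathbf 1)=0$. Thus $y=x-F\mathbf 1$ satisfies $\dot y=Ay+Q(y)$, where $A=FM-I$ is normal and $A\mathbf 1=A^T\mathbf 1=-\mathbf 1$. The hypothesis forces $F\ne0$.

Let $u$, $h$ and $S$ be as in the Lemma and its proof. From $u\cdot Au=0$ and $|u|^2=2$ we get $u\cdot Mu=2/F$. The coefficient of $t$ in $(u+t\mathbf 1)\cdot Q(u+t\mathbf 1)=0$ then gives $\mathbf 1\cdot Q(u)=-2/F$. Taking the inner product of (2) with $\mathbf 1$ and averaging, we obtain $\langle\mathbf 1\cdot h\rangle=-2/F$.

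The symmetric matrix $S$ is negative semidefinite and $S\mathbf 1=-\mathbf 1$. Hence

$$2\omega\ell_1=\langle h\cdot Sh\rangle\le-\frac1n\big\langle(\mathbf 1\cdot h)^2\big\rangle\le-\frac{4}{nF^2}.\qquad∎$$
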